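# Stress–frequency superposition in granular materials with correlated contact forces

Claude

*Autonomous unpublished manuscript*

**Abstract**

We analytically examine how the impedance spectra of a compressed granular material can collapse onto one master curve when its contact forces are heterogeneous, spatially correlated and redistributed by the load. The packing is treated as a resistor-capacitor network of arbitrary structure. Each conductance is the product of an independent surface-film factor and a force-dependent factor. We prove that broad film disorder screens the force network. At all frequencies, the modulus and phase of the impedance are those of a network in which each force-dependent factor is replaced by its geometric mean, up to an error that vanishes as the film distribution broadens. No rate of decay of the force correlations is required. For finite-range correlations the error is explicit and of optimal order. Stress–frequency superposition follows, with an explicit shift factor, whenever the contacts share the same mean logarithmic response to load. On the cubic lattice it holds for individual large samples. Conversely, bounded, independent and identically distributed conductances superpose exactly only if the load merely rescales their distribution.

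**Keywords**: RC network, granular materials, force chains, strong disorder, universal scaling.

## 1. Introduction

Disordered conductors as different as glasses, amorphous semiconductors and metal-insulator composites share a common alternating-current response, with a low-frequency plateau followed by a broad dispersion [1, 2]. Their spectra at different temperatures usually superpose after the axes are rescaled. Zhai, Gan, Hanaor and Proust [3] found that mechanical load can play the role of temperature. For a bed of 1 mm steel spheres, the impedance $Z_F$ under load $F$ followed

$$|Z_F(\omega)|/R^* = f(\omega/\omega^*), \tag{1}$$

where $R^*$ is the direct-current (dc) resistance, $\omega^*$ the frequency of the reactance peak, and $f$ a load-independent function. They reproduced $f$ with a resistor-capacitor (RC) network built on simulated packings. In their main model all resistors are identical, so that Eq. (1) follows from dimensional analysis. The neglect of the force distribution was supported by the numerical robustness of such networks.

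Contact forces, however, fluctuate strongly and form correlated chains [4, 5], and unequal changes of conductance generally alter a spectrum. Two $R//C$ elements in series, for instance, give a single arc only if their time constants agree. A further source of disorder was measured by Creyssels et al. [6], who found log-normal resistances between steel beads at a fixed force and suggested that the current paths need not follow the force chains.

Broad distributions of conductance have been studied by critical path analysis [7, 8]. The closest precedent for the present work is the perturbation rule of Shklovskii and Efros [8], a physical argument that a small change in the bond exponents shifts the dc exponent by its average over the critical bonds. For independent bonds, simulations and effective-medium theory indicate a distribution-independent spectrum at extreme disorder [2, 9], and such scaling has recently been examined for site-energy disorder [10]. Other recent studies treat dc conduction on general networks to second order in weak disorder [11], or with short-range correlations numerically [12]. We are not aware of a proof of Eq. (1) that allows for a correlated, load-dependent force network. In this letter, we give one in the regime of broad film disorder, with estimates that are uniform in frequency and in the structure of the packing.

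## 2. Model and scaling laws

The packing is a finite connected graph whose nodes are the grains and two electrodes. Each link $k$ has admittance $y_k=g_k+i\omega c_k$, with $c_k>0$. As in Ref. [3], some links are purely capacitive ($g_k=0$). The other $N$ links, called contacts, connect the electrodes and have

$$g_k=e^{x_k},\qquad x_k=X_k+H_k(F). \tag{2}$$

Here $X_k$ describes the surface film, and $H_k(F)$ is the logarithm of an arbitrary contact law evaluated at the force on contact $k$. The impedance is written $Z(x;\omega)=1/Y(x;\omega)$. Differences of its complex logarithm measure errors in both modulus and phase.

The mechanical term is split as $H=\bar H+K$, where $\bar H_k=\mathbb E H_k$ is the ensemble average on the given network, and we assume $|K_k|\le M$. Only this fluctuation is bounded; the overall change of conductance with load is unrestricted. Two classes of correlation are considered.

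* $K$ has *finite range* $D$ if each contact $k$ belongs to a set $\mathcal N_k$ of at most $D$ contacts such that $K_k$ is independent of the collection $(K_l)_{l\notin\mathcal N_k}$.
* $K$ is *quasi-local* with range function $D(\delta)\ge1$ if it is a function of countably many independent fair signs with the following property. For every $\delta>0$, each contact can be assigned a set $B_k$ of at most $D(\delta)$ signs, no sign lying in more than $D(\delta)$ of these sets, such that $K_k^\delta=\mathbb E[K_k\mid B_k]$ satisfies $\mathbb E|K_k-K_k^\delta|\le\delta$.

On a lattice, the second class contains every bounded field that is a translation-covariant measurable function of independent, identically distributed site variables, such as grain sizes and friction coefficients. To see this, code each site variable by its binary digits, and let $B_k$ consist of the first $n$ digits of the sites within distance $n$ of $k$. Martingale convergence then gives a range function that does not depend on the size of the sample cut from the lattice. Correlations in this class may decay arbitrarily slowly.

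The $X_k$ are independent of each other and of $H$, with positive continuous densities $\rho_k$. Their breadth is measured by any $\eta>0$ for which

$$\mathbb E\,e^{\Lambda/\eta}\le e,\qquad \Lambda=\max_k\ \sup_{0<|h|\le M}\frac{|\ln\rho_k(X_k+h)-\ln\rho_k(X_k)|}{|h|}. \tag{3}$$

Suppose that $X_k=\beta U_k$. For standard Laplace or logistic $U_k$, we can take $\eta=1/\beta$ for every $N$. For log-normal films, with standard normal $U_k$, we can take

$$\eta=\frac{\nu}{\beta}+\frac{M}{2\beta^2},\qquad \nu=\sqrt{2\ln 2N}.$$

This follows from $\Lambda\le\max_k|U_k|/\beta+M/(2\beta^2)$, the bound $\mathbb E\exp(\nu\max_k|U_k|)\le 2Ne^{\nu^2/2}=e^{\nu^2}$, and Jensen's inequality.

**Theorem 1.** *Let $K$ be quasi-local. There is a function $\varepsilon(\eta)$, depending only on $M$ and the range function and tending to zero as $\eta\to0$, with the following property. On any network, a copy $X'$ of $X$ can be constructed jointly with $X$ and $H$ so that*

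$$\sup_{\omega\ge0}\ \mathbb E\,\big|\ln Z(X+H;\omega)-\ln Z(X'+\bar H;\omega)\big|\le\varepsilon(\eta). \tag{4}$$

*If instead $K$ has finite range $D$, the copy can be chosen so that*

$$\mathbb E\,\sup_{\omega\ge0}\big|\ln Z(X+H;\omega)-\ln Z(X'+\bar H;\omega)\big|\le DM^2\eta. \tag{5}$$

A loaded packing is thus statistically close to one with no force fluctuations at all. Now let $M$ and the range function be common to all loads considered, and suppose that the mean logarithmic gain relative to a reference load $F_0$,

$$a(F)=\mathbb E\,[H_k(F)-H_k(F_0)], \tag{6}$$

is the same for all contacts. On a lattice this holds when the contacts are statistically equivalent. Define $Z_F(\omega)=Z(X+H(F);\omega)$ and $Z_0(\omega)=Z(X'+\bar H(F_0);\omega)$. The probability law of $Z_0$ does not depend on $F$. Multiplying all conductances by $e^a$ turns $Z(\omega)$ into $e^{-a}Z(\omega e^{-a})$, so Eq. (4) gives the superposition law

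$$\sup_{\omega\ge0}\ \mathbb E\left|\ln\frac{e^{a(F)}\,Z_F(\omega e^{a(F)})}{Z_0(\omega)}\right|\le\varepsilon(\eta). \tag{7}$$

Dividing each spectrum by its own dc value at most doubles this error. The resistance and the frequency scale therefore vary as

$$R^*\propto e^{-a(F)},\qquad \omega^*\propto e^{a(F)}, \tag{8}$$

where $\omega^*$ stands for any frequency that is stably determined by the shape of the curve. If the mean gains differ from $a(F)$ by at most $\Delta$, the error in Eq. (7) increases by at most $\Delta$. The same holds if the load changes each $\ln c_k$ by at most $\Delta$. Both statements follow from Eq. (12) below.

The shift factor is the geometric mean of the conductance gains. Neither a power-law contact law nor a load-independent force distribution is needed, so the collapse can persist while the exponent of $R^*(F)$ drifts. Equation (8) also shows that $R^*$ and $1/\omega^*$ keep a common load exponent despite the heterogeneity, consistent with the values $-2.09\pm0.11$ and $-2.01\pm0.10$ reported in Ref. [3].

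Experiments compress one sample repeatedly. The next result shows that a single large sample does follow a deterministic curve.

**Theorem 2.** *Let the grains occupy $\{0,\dots,L\}^3$, with $L$ even, nearest-neighbour contacts, equal capacitances $c$, and two opposite faces as electrodes. Let $X_k=\beta U_k$, where $\beta\ge1$ and the $U_k$ share a standard Laplace, logistic or normal law. Under the assumptions of Eq. (7), the function $m(\omega)=\mathbb E\ln Z_0(\omega)$ satisfies*

$$\sup_{\omega\ge0}\ \mathbb E\,\big|\ln Z_F(\omega e^{a(F)})+a(F)-m(\omega)\big|\le\varepsilon(\eta)+C\left(e^{C\beta}\,\frac{\ln L}{L}\right)^{1/6} \tag{9}$$

*whenever the last bracket is at most 1. The constant $C$ depends only on the law of $U_k$ and on $\max_k|\bar H_k(F_0)|$.*

For all three laws, the right-hand side tends to zero as $\beta\to\infty$ with, for example, $\ln L\approx\beta^{3/2}$. We have not tried to optimise this sample size. The last result shows why the collapse is in general asymptotic rather than exact.

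**Theorem 3.** *(a) The order $M^2\eta$ in Eq. (5) cannot be improved.*

*(b) Consider a network in which all links are contacts of capacitance $c$ and none joins the electrodes directly. Let its conductances be bounded, independent and identically distributed at each of two loads. If $\mathbb E Y_2(\omega)=\alpha\,\mathbb E Y_1(\omega/\alpha')$ for all $\omega>0$ and some $\alpha,\alpha'>0$, then $\alpha=\alpha'$, and the conductance distribution at the second load is that at the first scaled by $\alpha$.*

## 3. Analytical derivation

**Network identities.** Write $y_k=g_k+sc_k$, with $s\neq0$ and $|\arg s|<\pi$. Let $V$ be the potential with electrode values 1 and 0, and let $\nabla_kV$ be its drop across link $k$. Kirchhoff's law states that $\sum_k y_k\nabla_kV\,\nabla_k\phi=0$ for all $\phi$ vanishing on the electrodes. The solution is unique because the $y_k$ lie in a sector of angle less than $\pi$.

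For any $W$ with the same electrode values as $V$, we have $Y=\sum_ky_k\nabla_kV\,\nabla_kW$. Taking for $W$ the complex conjugate of $V$ gives

$$Y=\mathcal G+s\,\mathcal C,\qquad \mathcal G=\sum_kg_k|\nabla_kV|^2,\qquad \mathcal C=\sum_kc_k|\nabla_kV|^2. \tag{10}$$

Taking for $W$ the potential of a second network on the same graph gives

$$Y-Y'=\sum_k(y_k-y_k')\,\nabla_kV\,\nabla_kV'. \tag{11}$$

Hence $\partial Y/\partial y_k=(\nabla_kV)^2$. For $s=i\omega$ or $s>0$, both $\mathcal G$ and $|s|\mathcal C$ are at most $|Y|$, so that

$$\sum_k\left|\frac{\partial\ln Y}{\partial x_k}\right|\le1,\qquad \sum_k\left|\frac{\partial\ln Y}{\partial\ln c_k}\right|\le1. \tag{12}$$

For general $s$, we have $|Y|\ge(\mathcal G+|s|\mathcal C)\cos(\tfrac12\arg s)$, and therefore

$$\left|\frac{\partial\ln Y}{\partial\ln s}\right|\le\frac1{\cos(\frac12\arg s)}. \tag{13}$$

The function $Y$ is rational in $s$, and by Dirichlet's principle it tends to the dc conductance as $s\downarrow0$. Our estimates therefore extend to $\omega=0$ by continuity and Fatou's lemma.

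**Finite-range forces.** We show that if $K$ has finite range $D$, there is a copy $X'$ of $X$ with

$$\mathbb E\,\max_k|X_k+K_k-X'_k|\le DM^2\eta. \tag{14}$$

Together with Eq. (12), this proves Eq. (5). The argument combines the dependency neighbourhoods of Stein's method [13] with a change of variables. If $DM\eta>1$, the choice $X'=X$ suffices, so we assume $DM\eta\le1$.

By the Kantorovich–Rubinstein theorem [14, Theorem 1.14], the minimum of the left-hand side over all joint laws equals the supremum of $\mathbb E\Phi(X+K)-\mathbb E\Phi(X)$ over bounded functions $\Phi$ that are 1-Lipschitz in the maximum norm. After mollification we may take $\Phi$ smooth, with $\sum_k|\partial_k\Phi|\le1$. For $0\le t\le1$, define

$$J_k=\prod_{l\in\mathcal N_k}\frac{\rho_l(X_l+tK_l)}{\rho_l(X_l)}.$$

Condition on $K$ and change variables from $X_l$ to $X_l+tK_l$ for $l\in\mathcal N_k$. This gives

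$$\mathbb E\big[K_kJ_k\,\partial_k\Phi(X+tK)\big]=\mathbb E\big[K_k\,\partial_k\Phi(X+tK^{(k)})\big]=0,$$

where $K^{(k)}$ is $K$ with its entries in $\mathcal N_k$ set to zero. The last equality holds because $K_k$ has zero mean and is independent of $(X,K^{(k)})$. Consequently,

$$\frac{d}{dt}\mathbb E\Phi(X+tK)=\mathbb E\sum_kK_k\,(1-J_k)\,\partial_k\Phi(X+tK).$$

Since $|\ln J_k|\le tDM\Lambda$, the modulus of this derivative is at most $M\,\mathbb E(e^{tDM\Lambda}-1)$. By Eq. (3) and Jensen's inequality, this is at most $M(e^{tDM\eta}-1)$. Integration over $t$ gives at most $(e-2)DM^2\eta$, which proves Eq. (14).

**Long-range forces.** Replacing a quasi-local $K$ by $K^\delta$ makes a small error on average, but the error may be large on rare contacts. Equation (12) does not prevent the current from concentrating on exactly those contacts. We exclude this by proving that, for every fixed $x$ and $\omega>0$,

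$$\mathbb E\,\big|\ln Y(x+K;\omega)-\ln Y(x+K^\delta;\omega)\big|\le\theta(\delta), \tag{15}$$

where $\theta(\delta)\to0$ as $\delta\to0$, and $\theta$ depends only on $M$ and the range function.

Set $K_k=0$ on purely capacitive links. Let $W$ and $Q$ be the potential and the conductance of the resistor network with non-random conductances $w_k=|y_k(x)|$. With $V$ the potential at $x+K$, define

$$u^0_k=\sqrt{w_k/Q}\;\nabla_kW,\qquad u_k=\sqrt{w_k/Q}\;\nabla_kV,\qquad z_k=y_k(x+K)/w_k .$$

Let $\Pi$ be the orthogonal projection onto the space of vectors $(\sqrt{w_k}\,\nabla_k\phi)$ with $\phi=0$ on the electrodes, and let $\|\cdot\|$ be the Euclidean norm. Products of vectors are taken componentwise. Then

$$\|u^0\|=1,\qquad \Pi u^0=0,\qquad \Pi u=u-u^0,\qquad \Pi(zu)=0,$$

the last relation being Kirchhoff's law. Each $z_k$ lies in the first quadrant, with $e^{-M}\le|z_k|\le e^M$ and $|\partial z_k/\partial K_k|\le e^M$.

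We use the fixed-point form familiar from the theory of composites [15],

$$u=u^0+\Pi A(K)u,\qquad A_k(K)=1-\frac{e^{-M-i\pi/4}}{\sqrt2}\,z_k. \tag{16}$$

With $t_k=e^{-M}|z_k|/\sqrt2$, which lies between $e^{-2M}/\sqrt2$ and $1/\sqrt2$, we find

$$|A_k|^2\le1-\sqrt2\,t_k+t_k^2\le1-\tfrac12e^{-2M}\equiv r^2.$$

Thus $1\le\|u\|\le b\equiv1/(1-r)$. The same bounds hold with $K^\delta$ in place of $K$, since $|K_k^\delta|\le M$. Moreover, $|A_k(K)-A_k(K^\delta)|\le|K_k-K_k^\delta|$.

We next use Bonami's inequality [16]: a polynomial $p$ of degree at most $d$ in independent fair signs satisfies $\mathbb E|p|^4\le9^d(\mathbb E|p|^2)^2$. The complex case follows from the real one by Minkowski's inequality. Write $\|v\|_*=(\mathbb E\|v\|^2)^{1/2}$. Suppose that $\|v\|\le b$ and that every component of $v$ is such a polynomial. Since $\mathbb E|K_k-K_k^\delta|^4\le8M^3\delta$, the Cauchy–Schwarz inequality applied to each component gives

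$$\|(K-K^\delta)v\|_*\le3^{d/2}\,b\,(8M^3\delta)^{1/4}. \tag{17}$$

We now approximate $u$ by polynomials, resolving the forces more finely at each iteration. Starting from $v_0=0$ and $d_0=0$, define $\delta_n$, $v_{n+1}$ and $d_{n+1}$ recursively by

$$3^{d_n/2}\,b\,(8M^3\delta_n)^{1/4}=r^{n+1},\qquad v_{n+1}=u^0+\Pi A(K^{\delta_n})v_n,\qquad d_{n+1}=d_n+D(\delta_n).$$

Each $A_k(K^{\delta_n})$ depends on at most $D(\delta_n)$ signs, and so is a polynomial of at most that degree. Since $u^0$ and $\Pi$ are not random, the components of $v_n$ have degree at most $d_n$. Also $\|v_n\|\le b$. Subtracting the recursion from Eq. (16) gives

$$u-v_{n+1}=\Pi A(K)(u-v_n)+\Pi\,[A(K)-A(K^{\delta_n})]\,v_n .$$

By Eq. (17), $\|u-v_{n+1}\|_*\le r\|u-v_n\|_*+r^{n+1}$, and induction yields $\|u-v_n\|_*\le(b+n)r^n$. A second use of Eq. (17), now with arbitrary $\delta$, gives

$$\|(K-K^\delta)u\|_*\le\inf_n\left[2M(b+n)r^n+3^{d_n/2}\,b\,(8M^3\delta)^{1/4}\right]\equiv\theta_0(\delta). \tag{18}$$

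The degrees $d_n$ depend only on $M$ and the range function. Choosing first $n$ large and then $\delta$ small shows that $\theta_0(\delta)\to0$.

Let $Y$ and $Y^\delta$ be the two admittances in Eq. (15). Equation (11) and the Cauchy–Schwarz inequality give

$$|Y-Y^\delta|\le Q\,e^Mb\,\|(K-K^\delta)u\|.$$

Since $Y=Q\sum_kz_k|u_k|^2$, we also have $\mathrm{Re}(e^{-i\pi/4}Y)\ge Qe^{-M}/\sqrt2$. The same bound holds for $Y^\delta$, and hence along the segment joining the two. Integrating $dY/Y$ along this segment proves Eq. (15), with $\theta=\sqrt2\,e^{2M}b\,\theta_0$.

To complete Theorem 1, condition on $X$ and apply Eq. (15) with $x=X+\bar H$. The field $K^\delta$ has zero mean and is bounded by $M$. It has finite range $D(\delta)^2$, as is seen by letting $\mathcal N_k$ consist of $k$ and the contacts $l$ whose sets $B_l$ meet $B_k$. Draw $X'$, conditionally on $X+K^\delta$, from the joint law supplied by Eq. (14). This construction does not involve $\omega$, and Eq. (4) follows with

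$$\varepsilon=\theta(\delta)+D(\delta)^2M^2\eta. \tag{19}$$

Finally, let $\delta\to0$ with $\eta$ so slowly that $D(\delta)^2\eta\to0$. ∎

**Individual samples.** By Eq. (7), Theorem 2 reduces to a bound on the fluctuations of $\ln Z_0$. We follow the usual route of controlling the variance through the currents in single links [17], first for real $s>0$. Constants $C$ and $c_0>0$ may change from line to line.

Choose $u_\pm$ with $\mathbb P(U_k>u_+)=1/10$ and $\mathbb P(U_k>u_-)=3/4$. These probabilities lie respectively below and above the bond percolation threshold of the cubic lattice. Call a contact *strong* if $U_k>u_+$. We use two standard results [18, Theorems 6.75 and 7.68]. Subcritical cluster sizes have exponential tails, and a supercritical cube contains at least $c_0L^2$ edge-disjoint crossings except with probability exponentially small in $L^2$. Thus, for large $L$ and with probability at least $1-C/L$:

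1. every cluster of strong contacts has at most $C\ln L$ grains;
2. the electrodes are joined by at least $c_0L^2$ edge-disjoint paths of contacts with $U_k>u_-$.

Assume that both events occur. A path of $\ell$ links between the electrodes has $\sum(\nabla_kV)^2\ge1/\ell$, and the paths have total length at most $3(L+1)^3$. The Cauchy–Schwarz inequality then gives

$$Y\ge c_0L\,(e^{-C\beta}+sc).$$

By the maximum principle $|\nabla_kV|\le1$, so a contact that is not strong carries a current of at most $e^{C\beta}+sc$. The current flows down the potential and decomposes into paths between the electrodes. No strong cluster joins the electrodes, so each path through a strong contact also uses one of the at most $6C\ln L$ other contacts touching its cluster. Every contact therefore carries at most $C(e^{C\beta}+sc)\ln L$, and

$$p_k\equiv\frac{\partial\ln Y}{\partial x_k}\le\frac{y_k|\nabla_kV|}{Y}\le Ce^{C\beta}\,\frac{\ln L}{L}.$$

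In all cases $p_k\ge0$ and $\sum_kp_k\le1$, so that $\sum_kp_k^2\le\max_kp_k\le1$. The three laws of $U_k$ are log-concave. Their products therefore satisfy the Poincaré inequality $\mathrm{Var}\,\Psi\le C\,\mathbb E\|\nabla\Psi\|^2$, with $C$ independent of the number of variables [19]. Uniformly in $s>0$, we obtain

$$\mathrm{Var}\ln Y(s)\le C\beta^2\,\mathbb E\sum_kp_k^2\le Ce^{C\beta}\,\frac{\ln L}{L}\equiv\sigma^2. \tag{20}$$

To pass to $s=i\omega$, consider $\psi(\zeta)=\ln Y(e^\zeta)-\mathbb E\ln Y(e^\zeta)$ on the strip $0\le\mathrm{Im}\,\zeta\le3\pi/4$. By Eq. (13), $\psi$ changes by at most $2(3\pi/4)/\cos(3\pi/8)<13$ along any vertical segment. Hence $\mathbb E|\psi|\le\sigma$ on the real axis and $\mathbb E|\psi|\le\sigma+13$ throughout the strip.

For $\zeta_0=\ln\omega+i\pi/2$, choose a random phase factor $\chi$ with $\chi\psi(\zeta_0)=|\psi(\zeta_0)|$. Hadamard's three-lines theorem, applied to the bounded analytic function $\mathbb E[\chi\psi(\zeta)]$, gives

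$$\mathbb E|\psi(\zeta_0)|\le\sigma^{1/3}(\sigma+13)^{2/3}.$$

Together with Eq. (7), this proves Eq. (9). ∎

**Limits of the collapse.** For Theorem 3(a), take a single contact with $\omega c=1$ and $\bar H=0$. Let $X$ have density $\frac\eta2e^{-\eta|x|}$, and let $K=\pm M$ with equal probability. Then $\ln|Y|=\varphi(x)=\frac12\ln(1+e^{2x})$, and $\varphi''$ is a probability density with mean absolute value $\ln2$. Taylor's formula and Jensen's inequality give

$$\mathbb E\varphi(X+K)-\mathbb E\varphi(X)=\frac12\int_{-M}^{M}(M-|h|)\,\mathbb E\varphi''(X+h)\,dh\ \ge\ \frac{M^2\eta}{4}\,e^{-\eta(M+\ln2)}.$$

This difference of means bounds the left-hand side of Eq. (5) from below for every choice of $X'$. As $\eta\to0$, it matches the upper bound with $D=1$ to within a factor of 4.

For Theorem 3(b), define $Q$, $u^0$, $u$ and $\Pi$ as above, but with $w_k=1$. Kirchhoff's law becomes $u=u^0-(sc)^{-1}\Pi(gu)$. For large $|s|$, iteration gives the convergent weak-contrast expansion

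$$\frac{Y(s)}{Q}=sc+\sum_{n\ge1}(-sc)^{1-n}\;u^0\cdot g(\Pi g)^{n-1}u^0, \tag{21}$$

where $g$ acts as a diagonal matrix. The leading term forces $\alpha=\alpha'$. Now $\alpha Y_1(\omega/\alpha)$ is the admittance of the first network with its conductances multiplied by $\alpha$, so it remains to show that $\mathbb EY$ determines the conductance distribution.

Let $\mu_n=\mathbb E g_k^n$. By independence, the mean of $u^0\cdot g(\Pi g)^{n-1}u^0$ equals

$$\mu_n\sum_k(u_k^0)^2\,\Pi_{kk}^{\,n-1}$$

plus a polynomial in $\mu_1,\dots,\mu_{n-1}$ whose coefficients depend only on the graph. Every link has a grain as an endpoint, so $\Pi_{kk}>0$, and the coefficient of $\mu_n$ is positive. The spectrum thus determines all the moments in turn, and these determine a bounded distribution. ∎

## 4. Conclusion

We have derived stress–frequency superposition for granular RC networks without assuming identical contacts, a power-law contact law or a self-similar force distribution. When the film disorder is broad, the force network enters the spectrum only through the geometric means of the contact factors. If these grow by a common factor, the load shifts the spectrum without changing its shape. This supplies a mechanism for the conclusion of Zhai et al. that the master curve is set by the interfaces and the network configuration, and it extends that conclusion to packings with long-range force correlations.

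The theory assumes a fixed set of contacts and film properties independent of the forces. It does not cover the inductive regime or calculate the shape of the master curve. For amorphous packings, the uniformity of the mean gain in Eq. (6) remains a mechanical hypothesis, and for general quasi-local fields the convergence given by Eq. (19) is very slow. We have also not established that the beds of Ref. [3] lie in the small-$\eta$ regime. The spread of 1.16 in $\ln R$ measured for 8 mm beads at 200 N [6] is too narrow for our bounds to be numerically informative. Single-contact statistics at the much smaller forces of a 1 mm bed would allow both $\eta$ and the geometric-mean shift of Eq. (8) to be tested directly.
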